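\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\cD}{\mathcal{D}}
\allowdisplaybreaks

\begin{document}

\title{Stable warped Ricci-flat de Sitter vacua}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which of the smooth, rotationally symmetric, Ricci-flat warped products of dS$_p$ and $\R^q$, with $p,q\geq 3$, are stable against all Kaluza-Klein (KK) modes. They are stable precisely when $p+q\geq 10$, with the single exception of $(p,q)=(7,3)$. In particular, ten and eleven-dimensional supergravity have dS$_4$ vacua with a non-compact, conformally flat internal space and neither tachyons nor ghosts. In eleven dimensions the scalar fluctuations of the metric obey the sharp bound $m^2\geq\frac34H^2$. For the three vacua known in closed form, we also enlarge the known consistent KK reductions to include the whole coset SL($q,\R$)/SO($q$) and complete multiplets of form fields.
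\end{abstract}

\maketitle

\section{Introduction}

De Sitter solutions of ten and eleven-dimensional supergravity are hard to find, and stable ones more so. Smooth compactifications are excluded by a no-go theorem \cite{MN}, and classical solutions that avoid it by means of sources are typically tachyonic (see \cite{Andriot} for a review). One may instead give up compactness. No flux or source is then needed, because a warp factor alone can support the de Sitter curvature.

This route was taken by \'O Colg\'ain, Sheikh-Jabbari, V\'azquez-Poritz, Yavartanoo and Zhang \cite{source}. They presented Ricci-flat warped products of (A)dS$_p$ and $\R^q$ for $(p,q)=(5,6)$, $(6,4)$ and $(8,3)$, together with consistent KK reductions that keep a few scalars and form fields. Stability was examined only within these truncations. The stable de Sitter vacuum they exhibited was three-dimensional, and a simple stable dS$_4$ was left as an open problem.

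The Euclidean versions of these geometries have a longer history. B\"ohm proved that a complete Ricci-flat warped product of S$^p$ and $\R^q$ exists for all $p\geq2$, $q\geq3$ \cite{Bohm}, and the three pairs above are the integrable cases of Dancer and Wang \cite{DW}. The metrics approach a cone over S$^p\times$S$^{q-1}$, whose breathing mode, as Kol observed, is unstable only for $D=p+q<10$ \cite{Kol}. In that range the smooth metrics have negative modes \cite{GHP}, in fact infinitely many \cite{AK}. For $D\geq10$ the cone does not decide the question, since the curved core can bind a tachyon. When the Lorentzian cone with $p=4$ is cut off by a brane, for instance, a mode with $m^2=-6H^2$ appears in every dimension \cite{MU}. We know of no stability result for the smooth solutions with $D\geq10$. (The case $q=2$ is a bubble of nothing with different asymptotics, whose classical stability was argued for in \cite{AFHS}.)

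In this paper we settle the question without any truncation. The dS$_p$ vacuum with $p,q\geq3$ is free of unstable KK modes if and only if
\be
\label{main}
D\geq10\quad\text{and}\quad(p,q)\neq(7,3).
\ee
This covers the three de Sitter vacua of \cite{source}, and it gives stable dS$_4$ vacua of type II and eleven-dimensional supergravity. The existence of the backgrounds is B\"ohm's result, and the instability for $D<10$ is the Lorentzian counterpart of \cite{Kol,GHP,AK}. What is new is the stability, the exceptional tachyon, the mass bounds and the enlarged reductions.

We start by reducing the Einstein equations to a planar flow, which yields a few inequalities that can replace an explicit solution. We then extend the consistent reductions of \cite{source}. After that we turn to the full spectrum and prove (\ref{main}). Finally, we locate the bottom of the scalar spectrum of the dS$_4$ vacua and comment on what remains open.

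\section{Ricci-flat solutions}

Set $k=q-1$ and $n=p+k=D-1$, and consider
\be
\label{metric}
\dd s^2_D=f(r)^2\,\dd s^2(\mathrm{dS}_p)+\dd r^2+b(r)^2\,\dd s^2(\mathrm{S}^k),
\ee
where both factors have unit radius, so that masses are measured in units of the Hubble rate $H$. The internal space is rotationally symmetric and hence conformally flat. In terms of
\be
x=\frac{f'}{f},\quad y=\frac{b'}{b},\quad \Theta=px+ky,\quad \alpha=\frac{p-1}{f^2},\quad\beta=\frac{k-1}{b^2},
\ee
Ricci-flatness reads
\be
\label{ode}
x'=\alpha-\Theta x,\qquad y'=\beta-\Theta y,\qquad \Theta'=-px^2-ky^2 .
\ee
The last equation says that $\kappa\equiv-b''/b=pf''/(kf)$.

These equations are unchanged if dS$_p$ is replaced by S$^p$, so we may use the following result \cite{Bohm}. For $p,k\geq2$ and any $f(0)>0$, there is a solution with $f'(0)=b(0)=0$ and $b'(0)=1$ that is smooth on $\R^q$, exists for all $r$, and is asymptotically conical:
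\be
\label{cone}
f'^2\to\frac{p-1}{n-1},\qquad b'^2\to\frac{k-1}{n-1}\qquad (r\to\infty).
\ee
We call this the $(p,q)$ vacuum. The constant $f(0)$ only sets the overall scale. By (\ref{ode}), $f^pb^kx$ and $f^pb^ky$ increase from zero, so $x,y>0$.

It is convenient to use the scale-invariant variables
\be
z=\frac{px}{y},\qquad s=\frac{\kappa}{y^2},\qquad \omega=1-\frac zp=1-\frac xy .
\ee
Since $y'=-y^2(1+s)$ and $x'=k\kappa/p-x^2$, the first two equations in (\ref{ode}) become
\be
\label{alg}
\frac{\alpha}{xy}=\frac{ks}{z}+n-1-(p-1)\omega,\qquad\frac{\beta}{y^2}=z+k-1-s .
\ee
Let a dot denote the derivative with respect to $t=\log b$. Differentiating $z$ and the second relation in (\ref{alg}) gives
\be
\label{flow}
\dot z=z\omega+s(k+z),\qquad \dot s=z\omega-s(z+k-2-2s).
\ee
The vacuum is the unique trajectory that leaves the saddle $(z,s)=(0,0)$ with $z>0$, and it does so along $s=z/k$. It ends at the cone $(p,0)$. The exponents $\zeta$ at that point solve $\zeta^2+(n-1)\zeta+2(n-1)=0$, so the cone is approached at a power-law rate. For $n\geq9$ they are real, and the trajectory arrives along an eigendirection. Explicitly, $s/(z\omega)$ tends to a root $\gamma>0$ of
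\be
\pi(\gamma)\equiv n\gamma^2-(n-3)\gamma+1 .
\ee

We confine the trajectory with barriers, a standard device for such systems. For a $C^1$ curve $S(z)$ with $S(0)=0<S_z(0)$, the difference $d=s-S(z)$ obeys $\dot d=B+c\,d$, where
\be
B=z\omega(1-S_z)-S(z+k-2-2S)-SS_z(k+z)
\ee
and $c=2(s+S)-(z+k-2)-S_z(k+z)$. As $t\to-\infty$, $d$ tends to zero and $c$ to a negative constant. Therefore $d(t)=\int_{-\infty}^tB(t')\exp(\int_{t'}^tc)\,\dd t'$, and $d$ has the sign of $B$ for as long as $B$ has kept one sign. We apply this to three curves.

The first is the parabola $S=\gamma z\omega$, for which
\be
\label{parabola}
B=z\omega\left[\omega(1-k\gamma)(1+\gamma)+(1-\omega)\,\pi(\gamma)\right].
\ee
This vanishes identically when $\gamma=1/k$ and $p=4(q-1)/(q-2)$, which recovers the three closed-form solutions of \cite{source}. More generally, $B\leq0$ on $0\leq\omega\leq1$ whenever $\gamma\geq1/k$ and $\pi(\gamma)\leq0$. We can take $\gamma=\frac13$ if $k\geq3$ and $n\geq9$, and $\gamma=\frac12$ if $n\geq10$. These are exactly the cases (\ref{main}). While $\omega>0$ we then have $s\leq\gamma z\omega$, and also $s>0$, because $\dot s=z\omega$ at $s=0$. Thus $\omega$ could vanish only at the fixed point, which is not reached in finite time.

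The second curve is $S=z/k$, for which $B=-\frac{k-1}{k}\big(\frac1p+\frac1k\big)z^2<0$.

The third is $S=z/2-z^2/32$ for $z\leq8$, continued by $S=2$ for $z\geq8$. Here $B$ increases with $\omega$ and decreases with $k$, so it is bounded by its value at $\omega=1$, $k=2$. That value is $-\frac{3}{256}z^2(8-z)$ for $z\leq8$ and $8-z$ for $z\geq8$.

In the cases (\ref{main}) we have therefore shown that, for all $r>0$,
\be
\label{bounds}
0<\omega<1,\qquad 0<s\leq2,\qquad \eta\equiv y'+\frac1{b^2}=\frac{y^2(z-ks)}{k-1}>0 .
\ee
It follows from $s>0$ and (\ref{alg}) that
\be
\label{bounds2}
0<b'<1,\qquad\alpha\geq(n-1)x^2 .
\ee
The formula for $d$ also shows that $z-ks$ is of exact order $z^2$ near the origin. So $\eta$ is of order $r^2$ there, and of order $r^{-2}$ at infinity.

The pair $(7,3)$ is different: $s$ must have a zero. In this case $\pi(\gamma)=(3\gamma-1)^2$, so $s/(z\omega)\to\frac13$. Suppose that $s>0$ everywhere. Then $\omega>0$ at large $r$, and hence for all $r$, because $\dot\omega<0$ at any zero of $\omega$. But (\ref{parabola}) with $\gamma=\frac12$ gives $B=\frac14z\omega(1-\omega)>0$, so that $s/(z\omega)\geq\frac12$, a contradiction. The approach of this trajectory to the cone was determined in \cite{Huang}, where it is used to construct a compact Einstein metric.

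\section{KK reductions}

In this section only, $(p,q)$ is one of $(5,6)$, $(6,4)$ and $(8,3)$, so that $(p-2)(q-2)=2q$. We show that the reductions of \cite{source} are subsectors of larger ones.

\subsection{The metric}

Let $X^i$ be Cartesian coordinates on $\R^q$, let $M_{ij}$ be a positive unimodular matrix of scalars on the $p$-dimensional spacetime, and let $\lambda_{ij}$ be any constant symmetric matrix. In the region where $\Delta^2=1+\lambda_{ij}X^iX^j$ is positive, we take
\be
\label{ansatz}
\dd s_D^2=e^{2A}\dd s_p^2+e^{2C}M_{ij}\,\dd X^i\dd X^j,\qquad e^A=\Delta^{1-2/q},\quad e^C=\Delta^{-2/q}.
\ee
For arbitrary $A(X)$ and $C(X)$, put $\Phi=pA+(q-2)C$ and $\mathcal O=e^{-\Phi}M^{ij}\partial_ie^\Phi\partial_j$. The Ricci tensor is
\begin{align}
\hat R_{\mu\nu}&=R^T_{\mu\nu}-e^{2A-2C}g_{\mu\nu}\,\mathcal OA,\qquad
\hat R_{\mu i}=\tfrac12(M^{-1}\partial_\mu M)^j{}_i\,\partial_j[(p-2)A+qC],\nonumber\\
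\hat R_{ij}&=e^{2C-2A}R^T_{ij}-M_{ij}\mathcal OC-\partial_i\partial_j\Phi-p\,\partial_iA\partial_jA+2p\,\partial_{(i}A\partial_{j)}C+(q-2)\partial_iC\partial_jC .
\end{align}
The superscript $T$ refers to the unwarped torus reduction, for which
\be
R^T_{\mu\nu}=R_{\mu\nu}-\tfrac14\tr(M^{-1}\partial_\mu M\,M^{-1}\partial_\nu M),\qquad R^T_{ij}=-\tfrac12[M\nabla^\mu(M^{-1}\partial_\mu M)]_{ij}.
\ee

For (\ref{ansatz}) we have $(p-2)A+qC=0$ and $e^\Phi=e^{2A-2C}=\Delta^2$, so $\hat R_{\mu i}=0$. Moreover $\partial_i\partial_j\Phi=\Delta^{-2}(2\lambda_{ij}-4\partial_i\Delta\partial_j\Delta)$. The total coefficient of $\Delta^{-2}\partial_i\Delta\partial_j\Delta$ in $\hat R_{ij}$ is then $(q+2)[4(q-1)-p(q-2)]/q^2=0$, and we are left with
\be
\label{ricci}
\hat R_{\mu\nu}=R^T_{\mu\nu}-\frac{2}{p-2}\,g_{\mu\nu}\,\tr(M^{-1}\lambda),\qquad
\Delta^2\hat R_{ij}=R^T_{ij}-2\lambda_{ij}+\frac2qM_{ij}\,\tr(M^{-1}\lambda).
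\ee

\subsection{The fluxes}

Let each field strength have the form $F_{i_1\dots i_l}\wedge\dd X^{i_1}\wedge\dots\wedge\dd X^{i_l}$, where the coefficients are $j$-forms in $p$ dimensions and
\be
\label{rule}
(j-1)(q-2)=2l,\qquad\text{that is,}\qquad(j-1)A+lC=0 .
\ee
Warping multiplies its Hodge dual by $e^{(p-2j)A+(q-2l)C}=1$. The form field and scalar equations, Bianchi identities and self-duality conditions are therefore exactly those of the torus reduction.

In an orthonormal frame, the contribution of such a field to the Ricci tensor is multiplied by $e^{-2jA-2lC}=e^{-2A}$. This is the same factor as in (\ref{ricci}), and there are no mixed components. The internal trace of the contribution is proportional to $l(D-2)-q(j+l-1)=l(p-2)-q(j-1)=0$, as $\det M=1$ requires.

All dependence on $X^i$ has now dropped out, so the reduction is consistent. Its equations are those of the torus reduction, supplemented by the potential
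\be
\label{pot}
\mathcal V=2\,\tr(M^{-1}\lambda).
\ee
The rule (\ref{rule}) admits the following fields.
\begin{center}
\begin{tabular}{c|l|l|l}
$(p,q)$ & fluxes $(j,l)$ & matter fields & fields kept in \cite{source}\\ \hline
$(5,6)$ & $G_4$: $(2,2)$ & 20 scalars, 15 vectors & 2 scalars, 3 vectors\\
$(6,4)$ & IIB: $(1,0)$, $(2,1)$, $(3,2)$ & 11 scalars, 8 vectors, 3 two-forms & 3 scalars, 1 two-form\\
$(8,3)$ & $G_4$: $(3,1)$ & 5 scalars, 3 two-forms & 1 scalar, 1 two-form
\end{tabular}
\end{center}
For $\lambda_{ij}=\lambda\delta_{ij}$ and suitable diagonal $M$, (\ref{pot}) reproduces the three potentials of \cite{source}. The type IIB three-forms, which had to be omitted there, are now included. The vectors fill out SO($q$) multiplets but remain Abelian.

For $\lambda>0$ the de Sitter point $M=1$ is the global minimum of (\ref{pot}), and the scalars in $M$ have $m^2=4(p-1)/(q-2)$ in Hubble units. This says nothing about the modes that were truncated out, to which we now turn.

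\section{Stability of de Sitter vacua}

We return to general $p,q\geq3$. The fluxes vanish and the dilaton is constant, so the fluctuations of the metric decouple from the other bosonic fields.

A KK mode is an internal profile which, multiplied by an arbitrary free field of given spin and mass on dS$_p$, solves the linearised equations. We do not assume that $m^2$ is real. We require the profile to be smooth on $\R^q$, and its kinetic norm to satisfy
\be
\label{norm}
N(R)=\int_{r<R}\sqrt{g_q}\,f^{p-2}\,|\text{profile}|^2=O(R^\epsilon)\quad\text{for every }\epsilon>0,
\ee
with components taken in an orthonormal frame. This admits both bound states and the continuum, for which $N\sim\log R$. The vacuum is \emph{stable} if every mode has real $m^2\geq0$ and every spin-two mode lies above the Higuchi bound $m^2=p-2$ \cite{Higuchi}.

We may integrate by parts freely at infinity. After projection on a spherical harmonic, each profile below obeys a second-order system whose coefficients, in the variable $\log r$, are bounded at large $r$. A boundary term at $r=R$ is then bounded by a multiple of $N(2R)-N(R/2)$. By (\ref{norm}) there is a sequence of radii along which $N(2R)/N(R/2)\to1$, and along it the boundary terms are negligible compared with $N(R)$. Integrals below are understood in this sense, with $N$ the norm that multiplies $m^2$.

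We also use Picone's inequality. If $L=-\rho^{-1}\partial_r\rho\,\partial_r+V$ and $u_0>0$, then expanding $\int\rho\,u_0^2|(u/u_0)'|^2\geq0$ gives
\be
\label{picone}
\int\rho\left(|u'|^2+V|u|^2\right)\dd r\geq\int\rho\,\frac{Lu_0}{u_0}\,|u|^2\,\dd r .
\ee
In each application $u_0'/u_0=O(1/r)$ at both ends. The mode equations we derive hold for all $(p,q)$, while the estimates assume (\ref{main}). We write $A=\log f$, $A_i=\partial_iA$ and $\Delta_f=f^{-p}\nabla^if^p\nabla_i$, where $i,j$ are internal indices.

\subsection{Spin two, spin one and form fields}

A spin-two profile obeys $-\Delta_f\psi=m^2f^{-2}\psi$ \cite{BE}, as do those of the dilaton and axion. From (\ref{ode}) we have $-\Delta_ff^{-\sigma}=(\sigma\alpha-\sigma^2x^2)f^{-\sigma}$. Taking $\sigma=(n-1)/2$ in (\ref{picone}) and using (\ref{bounds2}), we find
\be
\label{spin2}
m^2\geq\tfrac14(p-1)(D-2)>p-2 .
\ee

A spin-one mode can be brought by a diffeomorphism to the form $h_{\mu i}=v_i\mathcal A_\mu$, with $\mathcal A_\mu$ a transverse Proca field. With $u_i=f^{-2}v_i$, the equations are \cite{KIS}
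\be
\nabla^j\left[f^{p+2}(\nabla_ju_i-\nabla_iu_j)\right]=-(m^2+2p-2)f^pu_i,\qquad\nabla^i(f^{p-2}v_i)=0 .
\ee
The background satisfies $\Delta_fA=\alpha$, and the Ricci tensor of the internal metric is $p(\nabla_iA_j+A_iA_j)$. Writing $a=v^iA_i$, the constraint therefore gives $\nabla^j\nabla_iv_j=-(p-2)A^j\nabla_iv_j+2v^j\nabla_jA_i+pA_ia$. With this, the first equation becomes
\be
m^2f^{-2}v_i=-2f^{2-p}\nabla^j\big(f^{p-2}\nabla_{(i}v_{j)}\big)+2\partial_ia+2(p-2)A_ia .
\ee
On contracting with $f^{p-2}\bar v^i$, the gradient term is a total derivative, and
\be
m^2\int\sqrt{g_q}\,f^{p-4}|v|^2=2\int\sqrt{g_q}\,f^{p-2}\left(|\nabla_{(i}v_{j)}|^2+(p-2)|a|^2\right)\geq0 .
\ee

A mode of a form potential is, up to gauge, the wedge product of a transverse $j$-form on dS$_p$ with an internal form $u$. Maxwell's equation reduces to $\dd^\dagger(f^{p-2j}\dd u)=m^2f^{p-2j-2}u$. For $m\neq0$ this implies $\dd^\dagger(f^{p-2j-2}u)=0$, so it is of Laplace type. Contracting with $\bar u$ gives $m^2\geq0$.

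\subsection{The scalar mass operator}

Only the scalars in the metric remain. Let $\phi$ be a scalar of mass $m$ on dS$_p$. Diffeomorphisms remove the terms in $h_{MN}$ proportional to $\nabla_\mu\nabla_\nu\phi$ and $\partial_\mu\phi$, leaving
\be
h_{MN}=\phi\,\tilde h_{MN},\qquad\tilde h_{MN}=\tau_{MN}+2\psi\,g_{MN},
\ee
where $\tau$ has internal components only. Define $\Sigma=\tr\,\tau+2(D-2)\psi$, $d_i=f^{-p}\nabla^j(f^p\tau_{ij})$ and $t_i=\tau_{ij}A^j$. In terms of $D$-dimensional operators, with $\Delta_L$ the Lichnerowicz Laplacian,
\be
\label{dR}
2\delta R_{MN}=\Delta_L(\phi\tau)_{MN}+2\nabla_{(M}(\phi\,d_{N)})-\nabla_M\nabla_N(\phi\Sigma)-2g_{MN}\Box(\phi\psi).
\ee
The components of the first term are
\begin{align}
\Delta_L(\phi\tau)_{\mu\nu}&=2\phi\,g_{\mu\nu}\tau^{ij}\nabla_iA_j,\qquad\qquad\Delta_L(\phi\tau)_{\mu i}=-2t_i\,\partial_\mu\phi,\nonumber\\
\Delta_L(\phi\tau)_{ij}&=\phi\left[-\Delta_f\tau_{ij}-m^2f^{-2}\tau_{ij}-2R_{ikjl}\tau^{kl}+2pA_{(i}t_{j)}\right].
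\end{align}
The traceless $\mu\nu$ equation sets $\Sigma=0$, which determines $\psi$. The $\mu i$ equation then sets $d_i=2t_i$, or
\be
\label{div}
\nabla^j(f^{p-2}\tau_{ij})=0 .
\ee
Eliminating $\Box(\phi\psi)$ between the $ij$ equation and the trace of the $\mu\nu$ equation, we obtain
\be
\label{mass}
\frac{m^2}{f^2}\tau_{ij}=-\Delta_f\tau_{ij}-2R_{ikjl}\tau^{kl}+2pA_{(i}t_{j)}+4\nabla_{(i}t_{j)}-2g_{ij}\left(\tau^{kl}\nabla_kA_l+2t^kA_k\right).
\ee

The masses are real. Indeed, (\ref{dR}) shows that a mode obeys $2\delta R_{MN}[\tilde h]=m^2f^{-2}\tilde h_{MN}$. Contracting the linearised Einstein tensor with the complex conjugate of $\tilde h$ gives
\be
2\int\sqrt{g_q}\,f^p\,\tilde h^{*MN}\delta G_{MN}[\tilde h]=m^2\int\sqrt{g_q}\,f^{p-2}\Big(|\tau|^2-\frac{|\tr\,\tau|^2}{D-2}\Big).
\ee
The left side is real because $\delta G$ is symmetric. The integrand on the right is positive definite because $q<D-2$.

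We next split (\ref{div}) and (\ref{mass}) into radial and angular parts. Let $a,c,d$ be orthonormal indices on the sphere of radius $b$, let $\cD_a$ be its covariant derivative, and put $e=\tau^a{}_a$ and $P=f^{p-2}b^k$. We need $R_{rarc}=\kappa\delta_{ac}$, $\nabla_rA_r=x'$, $\nabla_aA_c=xy\delta_{ac}$ and
\be
\nabla_a\tau_{rr}=\cD_a\tau_{rr}-2y\tau_{ra},\quad
\nabla_a\tau_{rc}=\cD_a\tau_{rc}+y(\delta_{ac}\tau_{rr}-\tau_{ac}),\quad
\nabla_a\tau_{cd}=\cD_a\tau_{cd}+2y\delta_{a(c}\tau_{d)r}.
\ee
The constraint (\ref{div}) becomes
\be
\label{cons}
(P\tau_{rr})'=P(ye-\cD^a\tau_{ra}),\qquad(Pb\,\tau_{ra})'=-Pb\,\cD^c\tau_{ca},
\ee
and the $rr$ and $ra$ components of (\ref{mass}) are
\begin{align}
\frac{m^2}{f^2}\tau_{rr}={}&-\tau_{rr}''-(\Theta-4x)\tau_{rr}'-\cD^2\tau_{rr}+4y\cD^a\tau_{ra}-2(y^2+xy+\kappa)e\nonumber\\
&+2\left[ky^2+(p-2)x^2+x'\right]\tau_{rr},\\
\frac{m^2}{f^2}\tau_{ra}={}&-\tau_{ra}''-(\Theta-2x)\tau_{ra}'-\cD^2\tau_{ra}-2y\omega\,\cD_a\tau_{rr}+2y\cD^c\tau_{ca}\nonumber\\
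&+\left[(k+3)y^2+px^2-2xy+2\kappa+2x'\right]\tau_{ra}.
\end{align}

The angular components enter only through $e$ and $\cD^c\tau_{ca}$, and (\ref{cons}) eliminates both. Let $Y$ be a scalar harmonic on the unit sphere with eigenvalue $\nu=l(l+k-1)$, and set
\be
\tau_{rr}=\frac{U(r)}{P}\,Y,\qquad\tau_{ra}=\frac{W(r)}{P\sqrt\nu}\,\cD_aY,
\ee
with $W=0$ when $l=0$. Using (\ref{ode}) and $-b^2\cD^2\cD_aY=(\nu-k+1)\cD_aY$, we arrive at
\begin{align}
\frac{m^2}{f^2}U&=-Py^2\Big(\frac{U'}{Py^2}\Big)'+\Big(V+\frac{\nu}{b^2}\Big)U-\frac{2\sqrt\nu\,y(\omega-s)}{b^2}\,W,\label{Ueq}\\
\frac{m^2}{f^2}W&=-P\Big(\frac{W'}{P}\Big)'+\frac{\nu-2k+2}{b^2}\,W-2\sqrt\nu\,y\omega\,U,\label{Weq}
\end{align}
where $V=ky^2-2kxy-px^2$. Smoothness gives $U=O(r^k)$ and $W=O(r^{k+1})$, so no boundary terms arise at the origin.

As a check, a fluctuation of $M_{ij}$ in (\ref{ansatz}) has $l=2$, $U=P$ and $W=\frac12\sqrt\nu\,Pb$. It solves both equations with $m^2=4(p-1)/(q-2)$, in agreement with (\ref{pot}), although its norm grows too fast to satisfy (\ref{norm}).

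\subsection{Absence of tachyons}

Two positive functions control (\ref{Ueq}) and (\ref{Weq}). The first is $J=xP/\alpha$, which obeys $J'=P$. Taking $u_0=J^{1/2}$ in (\ref{picone}) gives
\be
\label{hardy}
\int\frac{|W'|^2}{P}\geq\int\frac{\alpha^2}{4x^2}\frac{|W|^2}{P}\geq\frac{(p-1)(n-1)}{4}\int\frac{|W|^2}{Pf^2},
\ee
where from now on the measure is $\dd r$. The second comes from rescaling the background:
\be
\label{U0}
U_0=P-(\Theta-x)J=\frac{kPy^2s}{p\,\alpha},\qquad U_0'=kJy^2\omega .
\ee
Using (\ref{flow}) and $(J/P)'=U_0/P+x^2/\alpha$, one finds $Py^2(k\omega J/P)'=VU_0$. So $U_0$ solves (\ref{Ueq}) with $m=\nu=0$. Since $s>0$ it has no node, and
\be
\label{Q}
Q[U]\equiv\int\frac{|U'|^2+V|U|^2}{Py^2}\geq0 .
\ee
We can now go through the harmonics of O($q$) in turn.

\emph{Tensor harmonics.} If $\tau_{rr}=\tau_{ra}=0$, then (\ref{cons}) makes $\tau_{ac}$ transverse and traceless. The operator in (\ref{mass}) reduces to $-\partial_r^2-\Theta\partial_r-\cD^2+2/b^2$, and the bound (\ref{spin2}) applies.

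\emph{Vector harmonics.} If $\tau_{rr}=0$ and $\tau_{ra}$ is $W/(Pb)$ times a transverse vector harmonic, then (\ref{Weq}) holds with $U=0$ and with $\nu-2k+2$ replaced by $(l-1)(l+k)\geq0$. By (\ref{hardy}), the bound (\ref{spin2}) applies again.

\emph{Scalar harmonics with $l\neq1$.} Multiply (\ref{Ueq}) by $\bar U/(Py^2)$ and (\ref{Weq}) by $\bar W/P$, add, and take the real part of the integral. With $\hat U=U/y$, the result is
\be
\label{key}
m^2\int\frac{|\hat U|^2+|W|^2}{Pf^2}=Q[U]+\int\frac{|W'|^2}{P}+\int\frac{|\sqrt\nu\,\hat U-\chi W|^2+(\nu-2k+2-\chi^2)|W|^2}{Pb^2},
\ee
where $\chi=\omega(1+b'^2)-s$. The bounds (\ref{bounds}) and (\ref{bounds2}) give $|\chi|\leq2$. For $l\geq2$ we have $\nu-2k+2\geq4$, and for $l=0$ we have $W=0$. In both cases every term on the right is non-negative, so $m^2\geq0$.

\emph{Scalar harmonics with $l=1$.} Now $\tau_{ac}$ is pure trace, and eliminating $e$ from (\ref{cons}) gives $U'=\sqrt k\,(W/b^2-yW')$. Equivalently,
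\be
G\equiv U+\sqrt k\,yW\qquad\text{obeys}\qquad G'=\sqrt k\,\eta\,W .
\ee
Since $\eta>0$, $G$ determines the mode. Add $\sqrt k\,y$ times (\ref{Weq}) to (\ref{Ueq}). The terms in $W'$ cancel, and $y''=-2y\beta-(\Theta y)'$ gives
\be
\frac{m^2}{f^2}G=-G''+(\Theta-2x)G'+\Big(\frac{k}{b^2}+\Theta'\Big)G+2\sqrt k\,(\eta'+x\eta)W .
\ee
By (\ref{alg}), $k/b^2+\Theta'=\eta+pxy\omega$. Hence
\be
\frac{m^2}{f^2}G=-\frac1\rho(\rho\,G')'+(\eta+pxy\omega)\,G,\qquad\rho=\frac{1}{f^pb^k\eta^2}.
\ee
At the origin $G=O(r^{k+4})$, so $\rho\,\bar GG'\to0$. At infinity $\rho|G|^2/f^2$ is bounded by a multiple of the integrand of (\ref{norm}). The potential is positive by (\ref{bounds}), and so $m^2\geq0$.

This exhausts the modes, and shows that the vacua (\ref{main}) are stable.

\subsection{The unstable vacua}

For the converse, $l=0$ is enough. The regular solution of (\ref{Ueq}) has $U/P$ smooth and even in $r$. With $e$ defined by (\ref{cons}) and $\psi$ by $\Sigma=0$, it gives a smooth profile, and this solves all the linearised equations. To see this, note that $\delta G_{MN}$ is then diagonal, with eigenvalues $\phi E_p$, $\phi E_r$ and $\phi E_k$ along the three factors. Equation (\ref{Ueq}) says that $E_r=E_p$. The $\mu$ component of the Bianchi identity gives $E_p=0$, and its $r$ component then gives $E_k=0$.

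On the cone (\ref{cone}), the solutions are
\be
\label{cont}
\tau_{rr}\propto r^{-(n-1)/2\pm i\theta},\qquad m^2=(p-1)\left[\frac{D-10}{4}+\frac{\theta^2}{D-2}\right].
\ee
The corrections to the cone decay as a power of $r$. For every real $\theta>0$, the regular solution is therefore asymptotic to a combination of these two, and it satisfies (\ref{norm}). When $D<10$ this continuum contains tachyons.

For $(p,q)=(7,3)$ the continuum starts at $m^2=0$. However, we saw that $s$ has a zero, so the regular massless solution (\ref{U0}) has a node. By Sturm's oscillation theorem, (\ref{Ueq}) has spectrum below zero, and this must be a normalisable tachyon. The proof of (\ref{main}) is complete.

\section{\lowercase{d}S$_4$ vacua}

For $p=4$ we can say more. Nothing lies below the continuum (\ref{cont}), so the scalar modes of the metric obey the sharp bound
\be
\label{gap}
m^2\geq\tfrac34(D-10)H^2\qquad(D\geq10).
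\ee
The value of the threshold was found on the singular cone in \cite{MU}, where a tachyon lies beneath it. We have already proved (\ref{gap}) for $D=10$, so let $k\geq6$. The tensor and vector harmonics obey the stronger bound (\ref{spin2}). It remains to show that the right side of (\ref{key}), an identity which also holds for $l=1$, is at least $\frac14(n-9)\int\alpha\,(|\hat U|^2+|W|^2)/P$.

We begin with $Q[U]$. Put $\sigma=\frac12\sqrt{(n-1)(n-9)}$ and $2/\gamma=n-3+2\sigma$. Then $\pi(\gamma)=0$, and $1/\gamma<n-4=k$ because $2\sigma<n-5$. The barrier (\ref{parabola}) therefore gives $s\leq\gamma z\omega$. Let $L$ be the operator associated with $Q$, and take $u_0=U_0f^{-\sigma}$. Using (\ref{alg}) and (\ref{flow}), we find
\begin{align}
\frac{Lu_0}{u_0}&=\sigma\Big[\alpha+2x^2+2x\frac{(sy)'}{sy}\Big]-\sigma^2x^2
=xy\Big\{\sigma\Big[\frac{ks}{z}+3\omega+2s+\frac{2z\omega}{s}-(n-3)\Big]-\sigma^2(1-\omega)\Big\}\nonumber\\
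&\geq xy\Big(\sigma\frac{ks}{z}+\sigma^2\Big)\geq\frac{\sigma^2\alpha}{n-1}=\frac{n-9}{4}\,\alpha .
\end{align}
By (\ref{picone}), this is the required bound on $Q[U]$.

For $l\geq2$, the terms in $W$ are covered by (\ref{hardy}). For $l=1$ we must also make up for $\nu-2k+2-\chi^2\geq-(k+2)$. Let $T=k+3-3\omega$. From (\ref{alg}) we have $\alpha/(xy)\geq T$ and $b^2y^2\geq(k-1)/(T-\omega)$, so that
\be
b^2\Big[\frac{\alpha^2}{4x^2}-\frac{n-9}{4}\alpha\Big]\geq\frac{k-1}{4}\,\frac{T}{T-\omega}\,\big[8+(k-8)\omega\big]\geq\frac{k-1}{4}\Big(1+\frac{\omega}{k+3}\Big)(8-2\omega).
\ee
The last expression is concave in $\omega$. At $\omega=0$ it equals $2(k-1)$, and at $\omega=1$ it equals $3(k-1)(k+4)/(2k+6)$. Both exceed $k+2$ for $k\geq6$. The first inequality in (\ref{hardy}) then completes the proof of (\ref{gap}).

Eleven-dimensional supergravity thus has a smooth dS$_4$ vacuum on $\R^7$ in which the gravitons have $m^2\geq\frac{27}{4}H^2$, the metric scalars have $m^2\geq\frac34H^2$, and all other bosonic modes have $m^2\geq0$. Type IIA and type IIB supergravity have one on $\R^6$, with $m^2\geq6H^2$ for the gravitons and $m^2\geq0$ otherwise.

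\section{Discussion}

We have classified the stable members of the family (\ref{metric}) with all KK modes taken into account. In \cite{source}, ten and eleven dimensions were singled out because the solutions take a closed form there. The same polynomial (\ref{parabola}) governs stability: its vanishing gives the closed-form solutions, and its sign gives (\ref{main}). Since only the sign matters, dS$_4$ needs neither a closed form nor a large number of dimensions.

The scope of the result should be kept in mind. It concerns linear modes of classical supergravity. We have not addressed non-linear evolution, tunnelling or higher-derivative corrections. The curvature can be made uniformly small by increasing $f(0)$, but corrections could still matter in sectors without a gap, such as the metric scalars in $D=10$. Also, the internal space has infinite volume, and (\ref{spin2}) shows that there is no normalisable massless graviton. These vacua are therefore not models of four-dimensional gravity, and they do not conflict with \cite{MN}.

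Two questions seem natural. The first is whether the Euclidean B\"ohm metrics in the range (\ref{main}) have a non-negative Lichnerowicz operator. Our results suggest that they do, but we have not proved it. The second is whether the fluxes in the enlarged reductions support further de Sitter vacua that remain stable beyond the truncation.

\end{document}
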